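\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\IAut}{IAut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
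\newcommand{\fn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tA}{\widetilde A}
\newcommand{\tV}{\widetilde V}

\title[Automorphisms of coabelian subgroups]
{Automorphisms of Coabelian Subgroups of Right-Angled Artin Groups:\\
IA Rigidity, Hulls, and Exact Arithmeticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a right-angled Artin group. We determine all subgroups
$N\leq A$ for which restriction is an isomorphism
$\IAut(A)\to\IAut(N)$. They are the subgroups with $[N,N]=[A,A]$ that
satisfy a centralizer condition on each separating set of the defining
graph. For centerless $A$ we construct a right-angled Artin group
$\tA\geq A$ to which every automorphism of every such $N$ extends
uniquely. It follows that every automorphism of the graded Lie ring of
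$N$ lifts to $N$, that the image of $\Aut(N)$ on homology contains the
whole unit group of an explicit order with finite index, and that
$\Aut(N)$ has a computable finite generating set. Lei had proved IA
rigidity, and arithmeticity up to commensurability, for Bestvina--Brady
groups of biconnected graphs. In contrast with that case, every order of
rank at least two occurs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Coabelian subgroups and their automorphisms}

Let $\Gamma$ be a finite simple graph with vertex set $V$, and let
$A=A_\Gamma$ be the group generated by $V$ in which adjacent vertices
commute. A subgroup $N\leq A$ is \emph{coabelian} if it contains
$A'=[A,A]$. It is then determined by the lattice $L=N/A'\leq\Z^V$.
Kernels of epimorphisms $A\to\Z$ are called \emph{Artin kernels}. Sending
every vertex to $1$ gives the Bestvina--Brady group $H_\Gamma$~\cite{BB}.

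Write $\IAut(G)$ for the group of automorphisms of $G$ that act trivially
on $H_1(G;\Z)$. We call a subgroup $N\leq A$ \emph{IA-rigid} if it is
invariant under $\IAut(A)$ and restriction maps $\IAut(A)$ bijectively
onto $\IAut(N)$.

Lei~\cite[Theorems~1.1 and~1.2]{Lei} proved two results for biconnected
graphs with at least three vertices. The group $H_\Gamma$ is IA-rigid.
The image $\Lambda_\Gamma$ of $\Aut(H_\Gamma)$ on first cohomology shares
a finite-index subgroup with the unit group of a certain order
$\cO_\Gamma$. We find the exact range of the first result among all
subgroups of all right-angled Artin groups. Throughout that range we
replace the second by an exact description of the automorphism group.

\subsection{The range of IA rigidity}

For $S\subseteq V$ put $A_S=\langle S\rangle$. We call $S$ a
\emph{separator} if $\Gamma-S$ has at least two components. The empty set
is allowed.

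\begin{theorem}\label{thm:A}
Let $\Gamma$ be a finite graph. A subgroup $N\leq A_\Gamma$ is IA-rigid if
and only if both of the following hold.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $N'=A'$.
\item For every separator $S$, each vertex that centralizes $N\cap A_S$
centralizes $A_S$.
\end{enumerate}
\end{theorem}

Both conditions can be checked from $\Gamma$ and $L$ by integer linear
algebra; see Lemma~\ref{lem:commutator} and~\eqref{eq:R2}. The quotient
$A/N$ may have arbitrary rank and may have torsion.

\subsection{From the IA subgroup to the full group}

Even for Bestvina--Brady groups, the automorphisms that extend to $A$ can
have infinite index in $\Aut(N)$ (Example~\ref{ex:nine}). We therefore
enlarge $A$.

For $C\subseteq V$, let $\partial C$ be the set of vertices outside $C$
that have a neighbor in $C$. Fix $v\in V$. Take the finest partition of
$V\setminus\st(v)$ in which each component $C$ of $\Gamma-\st(v)$ lies in
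a single part, together with every $w\notin\st(v)$ such that
$\partial C\subseteq\lk(w)$. We call the parts \emph{$v$-clusters}. The
\emph{hull} of $\Gamma$ is the graph $\tG$ on
\[
 \tV=\{(v,\Omega):v\in V,\ \Omega\text{ a $v$-cluster}\}
\]
in which distinct vertices $(v,\Omega)$ and $(w,\Omega')$ are adjacent
unless $w\in\Omega$ and $v\in\Omega'$. Put $\tA=A_{\tG}$. A vertex is
\emph{universal} if it is adjacent to all others. When $\Gamma$ has no
universal vertex, $v\mapsto\prod_\Omega(v,\Omega)$ embeds $A$ in $\tA$,
and $A'=\tA'$ (Proposition~\ref{prop:hull}).

\begin{theorem}\label{thm:B}
For $i=1,2$, let $\Gamma_i$ have no universal vertex and let
$N_i\leq A_{\Gamma_i}$ be IA-rigid. Every isomorphism $N_1\to N_2$ extends
uniquely to an isomorphism $A_{\tG_1}\to A_{\tG_2}$. In particular, for
such a pair $N\leq A$,
\[
 \Aut(N)=\{\Phi\in\Aut(\tA):\Phi(N)=N\}.
\]
\end{theorem}

The group $\tA$ does not depend on $N$. Universal vertices only contribute
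a free abelian direct factor to $N$ (Lemma~\ref{lem:center}).

Let $\gr N$ be the graded Lie ring of the lower central series of $N$, and
let $\Aut(\gr N)$ be its group of graded automorphisms. Write $\Lambda_N$
for the image of $\Aut(N)$ in $\GL(H_1(N;\Z))$. Let $\cO_N$ be the set of
endomorphisms of $H_1(N;\Z)$ that extend to derivations of $\gr N$.
Finally, let $\cR\subseteq\End(\Z^{\tV})$ be the ring spanned by the
matrix units $y\mapsto x$ with $\lk(y)\subseteq\st(x)$ in $\tG$.

\begin{theorem}\label{thm:C}
For every IA-rigid subgroup $N\leq A_\Gamma$, the sequence
\[
 1\longrightarrow\IAut(A_\Gamma)\longrightarrow\Aut(N)
 \longrightarrow\Aut(\gr N)\longrightarrow1
\]
is exact. The set $\cO_N$ is a ring under composition, $\cO_N^\times$ is a
normal subgroup of $\Lambda_N$, and $\Lambda_N/\cO_N^\times$ is a
subquotient of the finite group $\Aut(\tG)$. If $\Gamma$ has no universal
vertex, restriction to $L\leq\Z^{\tV}$ gives isomorphisms
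\[
 \{X\in\cR:XL\subseteq L\}\cong\cO_N,
 \qquad
 \{g\in\cR^\times\Aut(\tG):gL=L\}\cong\Lambda_N.
\]
\end{theorem}

\begin{corollary}\label{cor:fg}
If $N\leq A_\Gamma$ is IA-rigid, then $\Aut(N)$ and $\Out(N)$ are finitely
generated. A finite generating set can be computed from $\Gamma$ and a
basis of $L$.
\end{corollary}

\subsection{Artin kernels and examples}

For kernels of maps to $\Z$ the results take the following form.

\begin{corollary}\label{cor:kernels}
Let $\chi:A_\Gamma\to\Z$ be an epimorphism and let $N=\ker\chi$.
\begin{enumerate}
\item Condition \textup{(R1)} holds if and only if
$\gcd\{\chi(s):s\in S\}=1$ for every separator $S$.
\item If \textup{(R1)} holds and $\chi$ vanishes on no vertex, then $N$ is
IA-rigid if and only if every cut vertex is universal. Thus $H_\Gamma$ is
IA-rigid exactly when $\Gamma$ is biconnected or has a universal vertex.
\item If $\Gamma$ is biconnected with at least three vertices, then
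$\cO_\Gamma^\times\leq\Lambda_\Gamma$ in the notation of~\cite{Lei}.
\end{enumerate}
\end{corollary}

Neither the containment in (iii) nor an algorithm for generators is
obtained in~\cite{Lei}. The common finite-index subgroup there is
generated by unipotent elements. Such a subgroup need not exist in
general. By Proposition~\ref{prop:orders}, every ring with additive group
$\Z^r$, $r\geq2$, is some $\cO_N$. Hence $\Lambda_N$ can be infinite and
contain no nontrivial unipotent element.

We do not describe $\Aut(N)$ when $N$ is not IA-rigid. In particular, we
do not decide whether it is finitely generated for every finitely
generated normal subgroup of $A$.

\subsection{Ideas of the proof}

The proof of IA rigidity in~\cite{Lei} rests on the Dicks--Leary
presentation of $H_\Gamma$. We use no presentation of $N$, and work with
the graded Lie algebras $\fn\subseteq\fa$ of $N$ and $A$.

\paragraph{The infinitesimal part.}
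We show that derivations of $\fn$ of positive degree extend to $\fa$. The
ideal $\fn$ does not respect the $\Z^V$-grading of $\fa$, but the
commutator ideal $\fa'$ does. We compute the first cohomology of $\fa'$
with coefficients in the enveloping algebra of $\fa$, and find that it is
a sum of contributions from separators. Conditions (R1) and (R2) then make
$\fa/\fn$ act nilpotently on the relevant classes. A second argument shows
that it acts trivially.

\paragraph{The descent.}
The infinitesimal part extends automorphisms to the Mal'cev completion of
$A$. The normalizer of $N$ in this completion is exactly $A$, so the
extensions preserve $A$.

\paragraph{The hull.}
The vertices of $\tG$ span the degree-one derivations of $\fn$ that are
central modulo inner ones. Hence the Lie algebra of $\tA$ is determined by
$\fn$, and the same descent applies to arbitrary isomorphisms.

\subsection{Previous work and outline}

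Generators for $\Aut(A)$ are due to Servatius and
Laurence~\cite{Servatius,Laurence}, and generators for $\IAut(A)$ to
Day~\cite{Day}. Besides the results quoted above, Lei~\cite{Lei} proves
that $\Aut(H_\Gamma)$ is finitely generated for every connected $\Gamma$.
Fioravanti~\cite{Fioravanti} proves finite generation for compact special
groups, which include the finite-index subgroups of $A$. Chang and
Ruffoni~\cite{CR} construct isomorphisms between Bestvina--Brady groups of
different graphs.

Our clusters correspond to the components of the support graphs of Day
and Wade. They showed that the associated partial conjugations are central
in the pure symmetric outer automorphism group~\cite[Section~2]{DW}. For
graphs without a separating intersection of links, $\tA$ is the group of
pure symmetric automorphisms, which is a right-angled Artin group by
Charney, Ruane, Stambaugh and Vijayan~\cite{CRSV}. The descent follows
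Grossman's strategy~\cite{Grossman} of combining a conjugacy separability
property with rigidity of pointwise inner maps. The latter is supplied by
Antol\'in, Minasyan and Sisto~\cite{AMS}; for the former, compare
Toinet~\cite{Toinet}. Lemma~\ref{lem:commutator} uses the standard
calculation of the cohomology jump loci of $A$, which Papadima and Suciu
applied to Artin kernels in~\cite{PS}.

Section~\ref{sec:prelim} fixes notation. Part~1 proves
Theorem~\ref{thm:A}. Sections~\ref{sec:der} and~\ref{sec:ext} contain the
infinitesimal argument, and Section~\ref{sec:IA} contains the descent and
the converse. In Part~2, Section~\ref{sec:hull} proves
Theorem~\ref{thm:B}, Section~\ref{sec:image} proves Theorem~\ref{thm:C},
and Section~\ref{sec:examples} treats Artin kernels and examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and supports}

For $T\subseteq V$ put $T^*=\bigcap_{t\in T}\st(t)$, with
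$\varnothing^*=V$. The link of a non-universal vertex is a separator. So
is $\partial C$, whenever $C$ is a component of the complement of a
separator.

A vertex $w$ commutes with $g\in A$ exactly when all letters of a reduced
word for $g$ lie in $\st(w)$~\cite{Servatius}. If $N$ is coabelian, the
letters that occur in elements of $N\cap A_S$ form the set
\[
 S^\circ=\{s\in S: S\not\subseteq\st(s),\text{ or }
 \ell_s\neq0\text{ for some }\ell\in L\cap\Z^S\}.
\]
Thus (R2) says that
\begin{equation}\label{eq:R2}
 (S^\circ)^*=S^*\quad\text{for every separator }S.
\end{equation}

\subsection{Lie algebras and completions}

Let $\fa$ be the Lie algebra over $\Q$ generated by $V$ with $[u,v]=0$ for
every edge $uv$. Put $\fa'=\fa_{\geq2}$. The enveloping algebra $U$ of
$\fa$ has a basis of \emph{traces}, that is, positive words in $V$ modulo
the commutation relations. Both algebras are graded by multidegrees
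$\delta\in\Z^V$. We write $e_v$ for the multidegree of $v$ and
$|\delta|=\sum_v\delta_v$ for the degree.

We regard $U$ as an $\fa$-module through $\ad_v(m)=vm-mv$. By the
Poincar\'e--Birkhoff--Witt theorem, $\fa$ is a direct summand of this
multigraded module. Since $w$ is central in the subalgebra generated by
$\st(w)$,
\begin{equation}\label{eq:central}
 \fa_\delta=0\quad\text{if }|\delta|\geq2\text{ and }
 w\in\operatorname{supp}\delta\subseteq\st(w).
\end{equation}

Duchamp and Krob~\cite{DK} showed that $A$ is residually torsion-free
nilpotent and that $\gr A$ is the Lie subring of $\fa$ generated by $V$.
Let hats denote completion by degree. Then $v\mapsto\exp v$ embeds $A$ in
$\widehat A=\exp\widehat\fa\subset\widehat U$, and $\widehat A$ is the
inverse limit of the Mal'cev completions of the groups $A/\gamma_nA$.

\subsection{Subgroups with the same commutator subgroup}

\begin{lemma}\label{lem:commutator}
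For a coabelian subgroup $N$, consider the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N'=A'$.
\item The commutator map $\bigwedge^2L\to\gr_2A$ is onto.
\item $L+\Z^S=\Z^V$ for every separator $S$.
\end{enumerate}
Then \textup{(a)}$\Leftrightarrow$\textup{(b)}$\Rightarrow$\textup{(c)},
and all three are equivalent if $A/N\cong\Z$. If \textup{(a)} holds, then
$\gamma_nN=\gamma_nA$ for all $n\geq2$.
\end{lemma}

\begin{proof}
Clearly (a) implies (b). Condition (b) fails exactly when, for some prime
$p$, a nonzero alternating form on $\Z^V$ with values in $\F_p$ vanishes
on all edges and on $L\times L$.

Suppose that (c) fails. Then some nonzero $\chi:\Z^V\to\F_p$ kills $L$ and
a separator $S$. Write $\chi=\chi_1+\chi_2$, where $\chi_1\neq0$ is the
part supported on one component of $\Gamma-S$. Let $\psi=\chi_2$ if
$\chi_2\neq0$. Otherwise let $\psi$ be a coordinate function from another
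component. The form $\chi\wedge\psi=\chi_1\wedge\psi$ shows that (b)
fails.

We use the following observation twice. Let $\lambda,f$ be functions from
$V$ to a field, with $\lambda(u)f(v)=\lambda(v)f(u)$ on all edges. If
$\lambda$ is nonzero and vanishes identically on no separator, then $f$ is
a multiple of $\lambda$. Indeed, the support of $\lambda$ is then
connected, and every other vertex has a neighbor in it.

Assume (b), and suppose that $A'/N'\neq0$. This is a finitely generated
$\Z[A/N]$-module. So it has a simple quotient, a field $\F$ on which $A$
acts through a character $\rho:A/N\to\F^\times$. By (b), $\rho\neq1$.
Hence $H^2(\Z^V,\F)=0$, and the resulting quotient of $A$ is
$\F\rtimes\Z^V$. Its first coordinate is a crossed homomorphism $f$ that
is nonzero on $A'$. By (c) the observation applies with $\lambda=\rho-1$.
Thus $f$ is a multiple of $\rho-1$ and vanishes on $A'$, a contradiction.

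If $N$ is the kernel of an epimorphism $\chi$ to $\Z$, an alternating form
modulo $p$ that vanishes on $L\times L$ is $\chi\wedge f$ for some $f$.
Under (c), the observation shows that it is zero if it vanishes on all
edges. So (c) implies (b).

Under (a), the group $A$ acts trivially on $N/N'$ and hence on $\gr N$.
Thus $[A,\gamma_nN]\leq\gamma_{n+1}N$, and the last assertion follows by
induction, as in~\cite[Proposition~3.1]{Lei}.
\end{proof}

Suppose that $N'=A'$ and put $\fn=(L\otimes\Q)\oplus\fa'$. By the lemma,
$\gr N\otimes\Q=\fn$, and $\exp\widehat\fn\leq\widehat A$ is the inverse
limit of the Mal'cev completions of the groups $N/\gamma_nN$. Therefore an
isomorphism $\alpha:N_1\to N_2$ of two such subgroups induces a filtered
isomorphism
\begin{equation}\label{eq:factor}
 \widehat\alpha=\alpha_0\circ\exp D:\widehat\fn_1\longrightarrow\widehat\fn_2.
\end{equation}
Here $\alpha_0=\gr\alpha$, and $D$ is a convergent sum of derivations of
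$\fn_1$ of positive degrees. We write $\Der_j$ for derivations of degree
$j$, and $\Der_+=\bigoplus_{j\geq1}\Der_j$.

\subsection{Universal vertices}

Write $A=A_0\times Z$, where $Z$ is generated by the universal vertices
and $A_0$ by the others.

\begin{lemma}\label{lem:center}
Suppose that $N'=A'$, and let $N_0$ be the projection of $N$ to $A_0$.
Then $N_0'=A_0'$ and $N\cong N_0\times(N\cap Z)$. Each of IA rigidity and
\textup{(R2)} holds for $N\leq A$ if and only if it holds for
$N_0\leq A_0$.
\end{lemma}

\begin{proof}
The first equality is clear. The group $N$ is the fiber product of $N_0$
and $L$ over the lattice $L_0=N_0/A_0'$. A splitting of $L\to L_0$ gives
the product decomposition. The centralizer of $A_0'$ in $A_0$ is trivial,
so $N\cap Z$ is the center of $N$. It follows that the IA automorphisms of
the fiber product are the pairs $(\alpha,\mathrm{id}_L)$ with
$\alpha\in\IAut(N_0)$. The same applies to $A$, which proves the assertion
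about IA rigidity. For (R2), note that the separators of $\Gamma$ are
obtained from those of the graph of $A_0$ by adding all universal
vertices, and that $N\cap A_S$ projects onto $N_0\cap A_S$.
\end{proof}

\part{IA rigidity}

\section{Derivations of the graph Lie algebra}\label{sec:der}

\subsection{A left inverse for the adjoint action}

Let $p_v:U\to U$ fix the traces with all letters in $\st(v)$ and kill the
other traces. These projections commute with one another.

\begin{lemma}\label{lem:tau}
There are linear operators $\tau_v$ on $U$, of multidegree $-2e_v$, with
the following properties.
\begin{enumerate}
\item $\ad_vp_v=p_v\ad_v=0$ and $\tau_v\ad_v^2=1-p_v$. In particular,
$\ker\ad_v=p_vU$.
\item If $u\in\lk(v)$, then each of $\ad_u,p_u,\tau_u$ commutes with each
of $\ad_v,p_v,\tau_v$.
\item If $u\notin\st(v)$, then $\tau_v\ad_u=\tau_vp_u=p_v\ad_u=0$.
\item If $u\notin\st(v)$ and $\ad_v^2\ad_um=\ad_u\ad_v^2m$, then $m=p_um$.
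\end{enumerate}
\end{lemma}

\begin{proof}
A trace with a letter outside $\st(v)$ is uniquely $v^ibv^j$, where no
word for the trace $b$ begins or ends with $v$. Hence $(1-p_v)U$ is a free
module on these traces $b$ over $\Q[l,r]$, where $l$ and $r$ are left and
right multiplication by $v$. On this module $\ad_v=l-r$. No nonzero
combination of $l^n$ and $r^n$ is divisible by $(l-r)^2$. So
multiplication by $(l-r)^2$ on $\Q[l,r]$ has a graded linear left inverse
that kills all $l^n$ and $r^n$. Define $\tau_v$ by applying it to
coefficients, and put $\tau_vp_v=0$. This gives (i).

Let $u\in\lk(v)$. Multiplication by $u$ on either side permutes injectively
the basis traces $b$ and commutes with $l$, $r$ and $p_v$. The same holds
with $u$ and $v$ exchanged. Moreover, a trace killed by both $p_u$ and
$p_v$ is uniquely $u^hv^ibv^ju^k$, where $b$ neither begins nor ends with
$u$ or $v$. On these traces $\tau_u$ acts on the exponents $(h,k)$ and
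$\tau_v$ on $(i,j)$. This proves (ii).

The operator $\tau_v$ kills every trace that does not both begin and end
with $v$. If $u\notin\st(v)$, then $um$ cannot begin with $v$, $mu$ cannot
end with $v$, and traces in $p_uU$ do not contain $v$. This gives (iii).
For (iv), apply $\tau_v$. By (i) and (iii) the result is $\ad_um=0$.
\end{proof}

\begin{corollary}\label{cor:centralizer}
If $\Gamma$ has no universal vertex, then $\fa'$ has zero centralizer in
$\widehat\fa$, and $A'$ has trivial centralizer in $\widehat A$.
\end{corollary}

\begin{proof}
The centralizer of $\fa'$ is a graded submodule on which the operators
$\ad_v$ commute. By Lemma~\ref{lem:tau}(iv) it is fixed by every $p_u$, so
it is zero. The second assertion follows by taking logarithms.
\end{proof}

\subsection{Multihomogeneous derivations}

Every derivation of $\fa$ is a finite sum of multihomogeneous derivations.

\begin{lemma}\label{lem:der}
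Let $F$ be a derivation of $\fa$ of multidegree $\epsilon$, with
$|\epsilon|\geq1$.
\begin{enumerate}
\item If $\epsilon_w<0$, then $F$ kills every vertex other than $w$.
\item Suppose that $F\neq0$ kills every vertex other than $w$, and let $T$
be the set of letters of $F(w)$. Then $\lk(w)\subseteq T^*$ and
$T\not\subseteq\st(w)$.
\item Suppose that $\epsilon\geq0$ has support $T$. Then $F$ kills $T^*$.
On each component of $\Gamma-T^*$ with at least two vertices, $F$ agrees
with $\ad g$ for some $g\in\fa_\epsilon$.
\item $p_uF(u)=0$ for every vertex $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds for degree reasons. In (ii), $F(w)$ commutes with $\lk(w)$,
so $\lk(w)\subseteq T^*$. If $T\subseteq\st(w)$, then $T$ is a clique, and
$F(w)=0$ by~\eqref{eq:central}.

In (iii), $F$ kills $T^*$ by~\eqref{eq:central}. For $w\notin T^*$, the
projection $p_w$ vanishes and $\ad_w$ is injective in every multidegree
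$\geq\epsilon$. Let $ww'$ be an edge of $\Gamma-T^*$, so that
$\ad_wF(w')=\ad_{w'}F(w)$. Applying $\tau_w\ad_w$ gives $F(w')=\ad_{w'}h$,
where $h=\tau_w\ad_wF(w)\in U_\epsilon$. Then $\ad_{w'}$ kills
$F(w)-\ad_wh$, so $F(w)=\ad_wh$. Projecting to the summand $\fa$, we may
take $h\in\fa_\epsilon$. Either endpoint determines $h$, so it is the same
for all edges of a component. Take $g=-h$. Part (iv) follows from
(i)--(iii).
\end{proof}

\section{Extension of derivations}\label{sec:ext}

In this section $\Gamma$ has no universal vertex, and $N$ satisfies (R1)
and (R2). We prove the following statement.

\begin{theorem}\label{thm:Lie}
Restriction is an isomorphism $\Der_+(\fa)\to\Der_+(\fn)$.
\end{theorem}

\subsection{The cohomology of the commutator ideal}

Let $P=\Q[V]$ be the enveloping algebra of $\fa/\fa'$, and let $P_+$ be
its augmentation ideal. The space $\cH=H^1(\fa',U)$ is a $P$-module. Its
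part of degree $j$ is the product of its parts $\cH_\delta$ of multidegree
$\delta\in\Z^V$ with $|\delta|=j$. Entries of $\delta$ may be negative.

On $M=\Hom_\Q(P,U)$, let operators on $U$ act on values, and put
\[
 (\partial_vm)(f)=m(vf),\qquad \nabla_v=\ad_v-\partial_v.
\]
With $v$ acting as $\nabla_v$, the module $M$ is coinduced from the
$\fa'$-module $U$. Shapiro's lemma gives $\cH\cong H^1(\fa,M)$, by
restricting cocycles to $\fa'$ and evaluating at $1\in P$. The action of
$v\in P$ becomes $\partial_v$.

An element of $M$ of multidegree $\delta$ sends the monomial with exponent
$\beta-\delta$ into $U_\beta$. Thus
\[
 M_\delta=\prod_{\beta\geq\delta}U_\beta,
\]
where $U_\beta=0$ if $\beta$ has a negative entry. Put $K_v=\ker\nabla_v$
and $K_S=\bigcap_{v\in S}K_v$.

Solving recursively in the exponent of $v$ shows that
$\nabla_v:M_\delta\to M_{\delta+e_v}$ is onto. It also shows that
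restriction identifies $K_v$ with $\Hom_\Q(\Q[V\setminus\{v\}],U)$. In
particular, $K_v\cap M_\delta=0$ if $\delta_v<0$. For an edge $uv$, the
same recursion shows that $\nabla_u$ maps $K_v$ onto itself. Hence
$\ker\nabla_u\nabla_v=K_u+K_v$.

A cocycle of multidegree $\delta$ is a family $f_v\in M_{\delta+e_v}$ with
$\nabla_uf_v=\nabla_vf_u$ on edges. Writing $f_v=\nabla_vg_v$, and taking
all subspaces in multidegree $\delta$, we obtain
\begin{equation}\label{eq:H}
 \cH_\delta\cong
 \Bigl\{(g_v)\in\prod_vM_\delta/K_v:\
 g_u-g_v\in K_u+K_v\text{ for all edges }uv\Bigr\}\Big/M_\delta .
\end{equation}
The next lemma puts the subspaces $K_v$ in coordinate position.

\begin{lemma}\label{lem:distributive}
For each $\delta$ there is a decomposition
$M_\delta=\bigoplus_{S\subseteq V}M_\delta(S)$ such that
$K_v\cap M_\delta=\bigoplus_{S\ni v}M_\delta(S)$ for every $v$.
\end{lemma}

\begin{proof}
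For $T\subseteq V$, let $M^T$ be the product of the $U_\beta$ with
$\beta\geq\delta$ and $\{v:\beta_v>\delta_v\}=T$. Then
$M_\delta=\bigoplus_TM^T$. The \emph{leading part} of a nonzero element is
the sum of its nonzero components with $|T|$ largest.

For $v\notin T$ define
\[
 \theta_v=\sum_{n\geq1}\ad_v^n:M^T\to M^{T\cup\{v\}},
 \qquad
 \sigma_v:M^{T\cup\{v\}}\to M^T,
\]
where $\sigma_v$ applies $\tau_v$ to the components with
$\beta_v=\delta_v+2$ and discards the rest. By Lemma~\ref{lem:tau},
$\sigma_v\theta_v=1-p_v$ and $\theta_vp_v=0$. The elements of
$K_v\cap M_\delta$ are exactly
\begin{equation}\label{eq:Kv}
 m+\theta_vm,\qquad m\in\bigoplus_{T\not\ni v}M^T.
\end{equation}

On $M^T$ define idempotents by $q_v=p_v$ for $v\notin T$, and
$q_v=\theta_v\sigma_v$ for $v\in T$. If $u,v$ are adjacent, or both lie
outside $T$, then $q_u$ and $q_v$ commute by Lemma~\ref{lem:tau}(ii) or by
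definition. For all other distinct $u,v$, Lemma~\ref{lem:tau}(iii) gives
\begin{equation}\label{eq:orthogonal}
 q_uq_v=q_vq_u=0.
\end{equation}
Thus $M^T=\bigoplus_SM^{T,S}$, where $q_v$ acts on $M^{T,S}$ as $1$ for
$v\in S$ and as $0$ otherwise.

The leading part of an element~\eqref{eq:Kv} is fixed by $q_v$. Indeed,
its components with $v\in T$ lie in the image of $\theta_v$. Its
components with $v\notin T$ are killed by $\theta_v$, by maximality of
$|T|$, and so are fixed by $p_v$.

Suppose that $M^{T,S}\neq0$, and put $J=S\cap T$. By
\eqref{eq:orthogonal}, $S\subseteq\st(v)$ for each $v\in J$. For
$m\in M^{T,S}$ set
\[
 \lambda(m)=\prod_{v\in J}(1+\theta_v)\prod_{v\in J}\sigma_v\,m .
\]
By Lemma~\ref{lem:tau}(ii), operators with different indices commute here.
So the component of $\lambda(m)$ in $M^T$ is $\prod_{v\in J}q_vm=m$, and
its other components are indexed by proper subsets of $T$. By
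\eqref{eq:Kv}, $\lambda(m)\in K_v$ for $v\in J$. For $u\in S\setminus T$,
the element $\lambda(m)$ is fixed by $p_u$, and none of its index sets
contains $u$. So it lies in $K_u$ too. Thus $\lambda(m)\in K_S$.

The maps $\lambda$ together form a unitriangular automorphism of
$M_\delta$. Put $M_\delta(S)=\lambda(\bigoplus_TM^{T,S})$. Then
$\bigoplus_{S\ni v}M_\delta(S)\subseteq K_v$. Conversely, given an element
of $K_v\cap M_\delta$, subtract the image under $\lambda$ of its leading
part and induct on the largest $|T|$ that occurs.
\end{proof}

By~\eqref{eq:H} and the lemma,
$\cH_\delta\cong\bigoplus_SM_\delta(S)\otimes\widetilde H^0(\Gamma-S;\Q)$,
so only separators contribute. This splitting need not respect the action
of $P$. However, each $K_S$ is a $P$-submodule, and
$K_S\cap M_\delta=\bigoplus_{S'\supseteq S}M_\delta(S')$. Let $\cH^i$
consist of the classes represented by families with all $g_v$ in
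$\sum_{|S|\geq i}K_S$. These are $P$-submodules, with $\cH^0=\cH$ and
$\cH^{|V|+1}=0$. As $P$-modules,
\begin{equation}\label{eq:filtration}
 \cH^i/\cH^{i+1}\cong
 \bigoplus_{|S|=i}\overline K_S\otimes\widetilde H^0(\Gamma-S;\Q),
 \qquad
 \overline K_S=K_S\Big/\sum_{u\notin S}K_{S\cup\{u\}}.
\end{equation}

\subsection{Nilpotence}

The following lemma is where (R2) enters.

\begin{lemma}\label{lem:socle}
Let $S$ be a separator, and let $y\in\overline K_S$ have degree $j$. If
$y$ is annihilated by $L$, then it is annihilated by $P_+$.
\end{lemma}

\begin{proof}
Fix $v\in S$. If $u\notin\st(v)$ and $m\in K_u\cap K_v$, then
$\ad_u^2\ad_vm$ and $\ad_v\ad_u^2m$ both equal $\partial_u^2\partial_vm$.
By Lemma~\ref{lem:tau}(iv),
\begin{equation}\label{eq:nonadjacent}
 p_v=1\quad\text{on }K_u\cap K_v\qquad(u\notin\st(v)).
\end{equation}
For $m\in K_v$, let $\rho_vm$ be the element of $K_v$ that agrees with
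$\tau_v\ad_vm$ on $\Q[V\setminus\{v\}]$. Since $\partial_v=\ad_v$ on
$K_v$,
\begin{equation}\label{eq:rho}
 \rho_v\partial_v=1-p_v,\qquad\partial_vp_v=0\qquad\text{on }K_v.
\end{equation}
Both $p_v$ and $\rho_v$ preserve each $K_u\cap K_v$. For $u\in\lk(v)$ they
commute with $\nabla_u$. For $u\notin\st(v)$ they act there as $1$ and
$0$, by~\eqref{eq:nonadjacent}. Hence they descend to $\overline K_S$,
where~\eqref{eq:rho} still holds and $p_v$ commutes with $P$.

We claim that $p_vy=y$ for $v\in S^\circ$. If $S\not\subseteq\st(v)$, this
is~\eqref{eq:nonadjacent}. Otherwise choose $\ell\in L\cap\Z^S$ with
$\ell_v\neq0$, and suppose that $y'=(1-p_v)y$ is nonzero. Fix the entries
outside $S$ of a multidegree that occurs in $y'$. Only finitely many
multidegrees with these entries occur in $y'$, since their entries in $S$
are nonnegative with a fixed sum. Among them choose $\delta$ with
$\delta_v$ largest. The component of $\sum_s\ell_s\partial_sy'=0$ in
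multidegree $\delta+e_v$ is then $\ell_v\partial_vy'_\delta$. This is
nonzero by~\eqref{eq:rho}, which proves the claim.

By~\eqref{eq:R2}, the operators $\prod_{v\in S^\circ}p_v$ and
$\prod_{v\in S}p_v$ on $U$ are equal. So $p_sy=y$, and hence
$\partial_sy=0$, for every $s\in S$. The lemma follows because
$L+\Z^S=\Z^V$.
\end{proof}

Applying the lemma at each step of~\eqref{eq:filtration} gives the
following.

\begin{corollary}\label{cor:nilpotent}
A homogeneous class in $\cH$ that is annihilated by $L$ is annihilated by
$P_+^{|V|+1}$.
\end{corollary}

\subsection{Completion of the extension theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Lie}]
A derivation of $\fa$ or $\fn$ that vanishes on $\fa'$ takes values in the
centralizer of $\fa'$, so it is zero by Corollary~\ref{cor:centralizer}.
This proves injectivity.

The quotient $E=\Der_+(\fn)/\ad\fa$ is a graded $P$-module under brackets
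with $\ad\fa$, and $L$ annihilates it. By the previous paragraph, and
because $\fa$ is a summand of $U$, restriction to $\fa'$ embeds $E$ in
$\cH$. A derivation $D$ extends to $\fa$ exactly when
$[D,\ad\fa]\subseteq\ad\fa$, that is, when $P_+$ annihilates its class. By
Corollary~\ref{cor:nilpotent}, it suffices to show that a homogeneous
class $[D]$ annihilated by $P_+^2$ is annihilated by $P_+$.

For such a $D$ and $x\in\Q^V=\fa_1$, the derivation $F_x=[D,\ad x]$
extends to $\fa$ and has degree at least two. It is linear in $x$, and it
is inner for $x\in L$. We must show that it is inner for all $x$.

For an edge $uw$, bracketing $[\ad u,\ad w]=0$ with $D$ gives
$F_u(w)=F_w(u)$. By Lemma~\ref{lem:der}(iv), $p_uF_u(w)=0$. Fix $\epsilon$
with $|\epsilon|\geq2$, and let $G_x$ be the component of $F_x$ of
multidegree $\epsilon$. Then $G_x$ is inner for $x\in L$, and
\begin{equation}\label{eq:G}
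 p_uG_u(w)=0\quad\text{for every edge }uw.
\end{equation}
We repeatedly use that $L$ and any separator span $\Q^V$.

Suppose first that $\epsilon_w<0$. Then $G_x=0$ for $x\in L$. For
$u\in\lk(w)$, Lemma~\ref{lem:der}(i),(ii) and~\eqref{eq:G} give
$G_u(w)=p_uG_u(w)=0$, so $G_u=0$. Since $\lk(w)$ is a separator, $G_x=0$
for all $x$.

Suppose now that $\epsilon\geq0$ has support $T$. If $u\in T^*$ and
$w\in\lk(u)$, then all letters of $G_u(w)$ lie in $\st(u)$. So
$G_u(w)=0$ by~\eqref{eq:G}. Let $C$ be a component of $\Gamma-T^*$. We
claim that $G_x$ agrees on $C$ with $\ad g_C(x)$ for some
$g_C(x)\in\fa_\epsilon$. For $|C|\geq2$ this is Lemma~\ref{lem:der}(iii).
For $C=\{w\}$ it holds for $x\in L$ and for $x$ in the separator
$\lk(w)\subseteq T^*$, hence for all $x$.

Since $\ad_w$ is injective on $\fa_\epsilon$ for $w\in C$, the map $g_C$
is well defined, is linear, and vanishes on $\partial C$. All the maps
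$g_C$ agree on $L$. If $\fa_\epsilon=0$, then $G_x=0$. Otherwise pick
$t\in T$. By~\eqref{eq:central}, $t$ lies in a component $C_0$ of
$\Gamma-T^*$, and then $\partial C_0=T^*$. For any other component $C$,
the difference $g_C-g_{C_0}$ vanishes on $L$ and on the separator
$\partial C$, so it is zero. As $G_x$ and $\ad\fa_\epsilon$ both kill
$T^*$, we conclude that $G_x=\ad g_{C_0}(x)$.
\end{proof}

\section{IA automorphisms}\label{sec:IA}

\subsection{Descent from the completion}

We use the conjugacy theorem for graph products~\cite{Green}, see also
\cite[Section~3]{Ferov}, in the following form. Consider words
$v_1^{n_1}\cdots v_k^{n_k}$ with all $n_i\neq0$. A \emph{move} permutes
the syllables cyclically, or exchanges two consecutive syllables whose
letters are adjacent. A word is \emph{minimal} if it has the fewest
syllables in its conjugacy class. This holds exactly when no sequence of
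moves brings together two syllables with the same letter. Conjugate
minimal words are related by moves.

\begin{lemma}\label{lem:conjugacy}
If $g,h\in A$ are conjugate in $\widehat A$, then they are conjugate in $A$.
\end{lemma}

\begin{proof}
We may take $g=v_1^{n_1}\cdots v_k^{n_k}$ and $h$ to be minimal, with $h$
having at most $k$ syllables. The series $\exp(nX)-1$, for $n\neq0$, are
linearly independent. So there is a linear map
$\mu:X\Q[[X]]\to\Q[X^{\pm1}]$ that vanishes on $X^d\Q[[X]]$ for some $d$
and sends $\exp(nX)-1$ to $X^n$ for each exponent $n$ in $g$ or $h$.

A trace $m$ represents an element of $A$. Moves and merging of syllables
turn it into a minimal word $u_1^{a_1}\cdots u_j^{a_j}$ with positive
exponents. If $j=k$, let $\Theta(m)$ be the image of
$\mu(u_1^{a_1})\cdots\mu(u_k^{a_k})\in\Q[A]$ in the vector space on the
conjugacy classes of $A$. If $j\neq k$, put $\Theta(m)=0$. By the
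conjugacy theorem $\Theta$ is well defined and $\Theta(mm')=\Theta(m'm)$.
It vanishes in high degrees, so it extends to a conjugation-invariant
linear map on $\widehat U$.

Expand $g=\prod_i\bigl(1+(\exp(n_iv_i)-1)\bigr)$. Terms that omit a
syllable are killed by $\Theta$. The traces in the remaining term are
minimal, since minimality depends only on the sequence of letters. Hence
$\Theta(g)$ is the conjugacy class of $g$. In the same way $\Theta(h)$ is
either zero or the class of $h$. Since $\Theta(g)=\Theta(h)$, the classes
agree.
\end{proof}

\begin{proposition}\label{prop:normalizer}
Suppose that $\Gamma$ has no universal vertex and that $N$ is coabelian.
Then the normalizer of $N$ in $\widehat A$ is $A$.
\end{proposition}

\begin{proof}
We use the following case of~\cite[Theorem~7.1]{AMS}. Let $G$ be a
torsion-free acylindrically hyperbolic group and $H\neq1$ a normal
subgroup. A homomorphism $H\to G$ that sends each element to a
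$G$-conjugate of itself is the restriction of an inner automorphism of
$G$. The theorem applies because $H$ acts non-elementarily
\cite[Lemma~7.1]{Osin} and $G$ has no nontrivial finite subgroup.

Write $A=\prod_iA_i$ according to the components of the complement graph.
Each $A_i$ is noncyclic and directly indecomposable, hence acylindrically
hyperbolic~\cite[Section~8]{Osin}. Let $x=(x_i)\in\prod_i\widehat A_i$
normalize $N$. Conjugation by $x_i$ maps $A_i'$ into
$A\cap\widehat A_i=A_i$. By Lemma~\ref{lem:conjugacy} and the quoted
result, it agrees on $A_i'$ with conjugation by some $a_i\in A_i$.
Corollary~\ref{cor:centralizer} gives $x_i=a_i$.
\end{proof}

\subsection{Sufficiency in Theorem~\ref{thm:A}}

Assume (R1) and (R2). By Lemma~\ref{lem:center} we may assume that
$\Gamma$ has no universal vertex. Condition (R1) shows that restriction
maps $\IAut(A)$ into $\IAut(N)$. It is injective because $N$ is normal and
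has trivial centralizer.

Let $\alpha\in\IAut(N)$. Then $\widehat\alpha=\exp D$
in~\eqref{eq:factor}. By Theorem~\ref{thm:Lie}, $D$ extends to
$\widehat\fa$ degree by degree. So $\alpha$ extends to an automorphism of
$\widehat A$ that is the identity in degree one. This automorphism
preserves the normalizer of $N$, which is $A$ by
Proposition~\ref{prop:normalizer}. It therefore restricts to an IA
automorphism of $A$ that extends $\alpha$.\qed

\subsection{Necessity in Theorem~\ref{thm:A}}

Let $N$ be IA-rigid. Considering inner automorphisms shows that $N$ is
normal, that $[A,N]=N'$, and that the centralizer of $N$ is the center of
$A$.

\begin{proof}[Proof of \textup{(R1)}]
Call a vertex \emph{visible} if it has nonzero exponent sum in some
element of $N$. Let $B$ be the direct factor of $A$ given by a component
of the complement graph with at least two vertices. The projection $N_B$
of $N$ to $B$ is nontrivial, since $B$ does not centralize $N$. Also
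$[B,N_B]=N_B'$. Choose $k$ largest with $N_B\leq\gamma_kB$. By
Corollary~\ref{cor:centralizer}, $\gr B$ has no center, so
$[B,N_B]\not\leq\gamma_{k+2}B$. But $N_B'\leq\gamma_{2k}B$. Hence $k=1$,
and $B$ has a visible vertex.

Let $v$ be visible. Write $A$ as an HNN extension of $A_{V\setminus\{v\}}$
over $A_{\lk(v)}$ with stable letter $v$. Let $X$ be the quotient of the
Bass--Serre tree by $N$. The group $A$ acts on the directed graph $X$,
transitively on vertices and on edges. It acts trivially on $H_1(X)$,
which is a quotient of $N/N'$. The exponent sum of $v$ in an element of
$N$ is the signed length of the corresponding loop in $X$. So $X$ contains
an embedded cycle. This cycle is determined by its homology class, so it
is $A$-invariant and therefore all of $X$.

By vertex transitivity each vertex of $X$ has exactly one outgoing edge.
This means that $A_{V\setminus\{v\}}\leq NA_{\lk(v)}$. So every
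$w\notin\st(v)$ equals $na$ with $n\in N$ and $a\in A_{\lk(v)}$. Then $w$
is visible, and $vwv^{-1}w^{-1}=vnv^{-1}n^{-1}\in N'$. Thus visibility
propagates along the complement graph, and all commutators of vertices lie
in the normal subgroup $N'$. Hence $N'=A'$.
\end{proof}

\begin{proof}[Proof of \textup{(R2)}]
Let $S$ be a separator. Suppose that a vertex $w$ centralizes $N\cap A_S$
but does not commute with some $k\in S$. Then $k\notin S^\circ$, so
$S\subseteq\st(k)$ and $w\notin S$. Let $V_1$ be the union of $S$ and the
component of $\Gamma-S$ containing $w$. Let $V_2$ be the union of $S$ and
the other components. Put $N_i=N\cap A_{V_i}$. Lemma~\ref{lem:commutator}
gives $NA_S=A$, so Bass--Serre theory gives
\[
 N=N_1*_{N\cap A_S}N_2 .
\]
Let $F=\langle w,k\rangle$, a free group, and choose $1\neq z\in F'$. Then
$z\in N_1$ centralizes $N\cap A_S$. The map that fixes $N_1$ and sends
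$n\in N_2$ to $znz^{-1}$ is an IA automorphism of $N$. Let
$\Phi\in\IAut(A)$ extend it.

Put $B=A_{\lk(w)\cap\lk(k)}$. For $1\neq f\in F'$ and $b\in B$,
Servatius's centralizer theorem~\cite{Servatius} shows that the
centralizer of $fb$ lies in $C_F(f)\times B$. In particular the
centralizer of $F'$ is $B$. Since $k$ normalizes $N_1$ and $\Phi$ fixes
$N_1$, the element $b=k^{-1}\Phi(k)$ centralizes $N_1\geq F'$. Thus
$b\in B$. Applying $\Phi$ to $knk^{-1}$ for $n\in N_2$ shows that
\[
 k^{-1}z^{-1}\Phi(k)z=(k^{-1}z^{-1}kz)\,b
\]
centralizes $N_2$. The first factor is a nontrivial element of $F'$, so
$N_2\leq F\times B\leq A_{V_1}$. This contradicts $N_2A_S=A_{V_2}$.
\end{proof}

\part{The hull and the homological image}

\section{The hull}\label{sec:hull}

In this section $\Gamma$ has no universal vertex.

\subsection{The embedding}

We need two properties of clusters; compare~\cite[Section~2]{DW}.

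\begin{lemma}\label{lem:clusters}
Let $w\notin\st(v)$.
\begin{enumerate}
\item If $C\subseteq V\setminus\st(v)$ is connected and
$\partial C\subseteq\st(w)$, then $C\cup\{w\}$ lies in one $v$-cluster.
\item If $\Omega$ is a $v$-cluster and $w\notin\Omega$, then
$\Omega\cup\{v\}$ lies in one component of $\Gamma-\st(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), if $\partial C\subseteq\st(v)$, then $C$ is a component of
$\Gamma-\st(v)$ and the definition applies. Otherwise a vertex of
$\partial C$ joins $C$ to $w$ in $\Gamma-\st(v)$. In (ii), let
$C\subseteq\Omega$ be a component of $\Gamma-\st(v)$. It is disjoint from
$\st(w)$. By (i), some vertex of $\partial C\subseteq\lk(v)$ lies outside
$\st(w)$, and this vertex joins $C$ to $v$.
\end{proof}

\begin{proposition}\label{prop:hull}
The map $\iota(v)=\prod_\Omega(v,\Omega)$ defines an embedding of $A$ in
$\tA$, and $\iota(A)'=\tA'$.
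\end{proposition}

\begin{proof}
If $w\in\st(v)$, the generators $(v,\Omega)$ and $(w,\Omega')$ commute. So
$\iota$ is a homomorphism. Let $c_{v,\Omega}\in\Aut(A)$ conjugate the
vertices of $\Omega$ by $v$ and fix the other vertices. Direct calculation
shows that $c_{v,\Omega}$ and $c_{w,\Omega'}$ commute if $w\in\st(v)$.
They also commute if $w\notin\Omega$ and $\Omega\cup\{v\}$ is contained in
or disjoint from $\Omega'$. By Lemma~\ref{lem:clusters}(ii) these cases
cover all edges of $\tG$. We obtain a homomorphism $\tA\to\Aut(A)$. Its
composite with $\iota$ is the conjugation action of the centerless group
$A$. So $\iota$ is injective.

If $w\notin\Omega$, then $(v,\Omega)$ commutes with every factor of
$\iota(w)$. If $w\in\Omega$, all other factors of $\iota(v)$ do, so
$(v,\Omega)^{\pm1}$ conjugates $\iota(w)$ as $\iota(v)^{\pm1}$ does. Hence
$\iota(A)$ is normal. For the same reason, the commutator of nonadjacent
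generators $(v,\Omega)$ and $(w,\Omega')$ equals $[\iota(v),\iota(w)]$.
These commutators normally generate $\tA'$, so $\iota(A)'=\tA'$.
\end{proof}

\subsection{An intrinsic description}

Let $g\in\fa_\epsilon$, let $T$ be the support of $\epsilon$, and let $C$
be a union of components of $\Gamma-T^*$. Write $\pi_{g,C}$ for the
derivation of $\fa$ that equals $\ad g$ on $C$ and kills the other
vertices. By Lemma~\ref{lem:der}, $\Der_+(\fa)$ is spanned by such
derivations, with $C$ a component, together with multihomogeneous
derivations that kill all vertices but one.

\begin{proposition}\label{prop:intrinsic}
Let $\mathfrak z$ be the span of the derivations $\pi_{v,\Omega}$ with
$(v,\Omega)\in\tV$. Then $[\mathfrak z,\Der_+(\fa)]\subseteq\ad\fa'$, and
\begin{equation}\label{eq:z}
 \mathfrak z=\{Y\in\Der_1(\fa):[Y,\Der_1(\fa)]\subseteq\ad\fa_2\}.
\end{equation}
\end{proposition}

\begin{proof}
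Fix $v$ and a nonzero derivation $F$ from the spanning set. We show that
$[\pi_{v,\Omega},F]$ is inner. Since $\sum_\Omega\pi_{v,\Omega}=\ad v$, it
suffices to do this for all $v$-clusters but one. If $F$ moves only $w$,
put $C=\{w\}$ and let $T$ be the set of letters of $F(w)$. For both types
of $F$, the set $C$ is connected, $\partial C\subseteq T^*$, and the
values of $F$ on vertices involve only letters from $C\cup T$.

Suppose that $C\cap\st(v)=\varnothing$. By Lemma~\ref{lem:clusters}(i),
one cluster contains $C\cup(T\setminus\st(v))$. For every other cluster
$\Omega$, the derivation $\pi_{v,\Omega}$ kills $C\cup T$ and $F$ kills
$\Omega\cup\{v\}$. So they commute.

Suppose that $F$ moves only $w$, and $w\in\st(v)$. If $v\in\lk(w)$, then
$C\cup T\subseteq\st(v)$, and the two derivations commute for the same
reason. If $v=w$, Lemma~\ref{lem:der}(ii) gives $t\notin\st(v)$ with
$\lk(v)\subseteq\st(t)$. Then there is only one $v$-cluster.

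Suppose that $F=\pi_{g,C}$ and that $C$ meets $\st(v)$. If $v\in T^*$,
then $[v,g]=0$, $F(v)=0$ and $\pi_{v,\Omega}(g)=0$, so the derivations
commute. Otherwise $v\in C$. Then $\ad g-F$ is the sum of the $\pi_{g,C'}$
over the other components $C'$, and these are disjoint from $\st(v)$. This
proves the first assertion and one inclusion in~\eqref{eq:z}.

The right side of~\eqref{eq:z} is multigraded, so let $Y\neq0$ be a
multihomogeneous element of it. If its multidegree has a negative entry,
then up to a scalar $Y$ sends one vertex $w$ to $[x,y]$ and kills the
rest. Here $x,y,w$ are distinct and pairwise nonadjacent, and
$\lk(w)\subseteq\st(x)$. The bracket $[Y,\pi_{x,\{w\}}]$ sends $w$ to
$[x,[x,y]]\neq0$. Its multidegree has a negative entry, so it is not
inner, a contradiction.

Thus $Y$ has multidegree $e_v$, and $Y=\sum_Ch_C\pi_{v,C}$, summed over
the components of $\Gamma-\st(v)$. Let $w\notin\st(v)\cup C$ satisfy
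$\partial C\subseteq\lk(w)$. After subtracting a multiple of $\ad v$,
assume that $Y(w)=0$. The bracket $[Y,\pi_{w,C}]$ is inner, so it is a
multiple of $\ad[v,w]$. It kills $v$, so it is zero. It sends $x\in C$ to
$h_C[[w,v],x]$, and $v,w,x$ generate a free Lie algebra. So $h_C=0$. Hence
the coefficients $h_C$ are constant on clusters, and $Y\in\mathfrak z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $N\leq A$ be IA-rigid, and let $\fb$ be the graph Lie algebra of
$\tG$. This graph has no universal vertex, since clusters are nonempty. By
Proposition~\ref{prop:hull} and Lemma~\ref{lem:commutator}, we have
$\fn\subseteq\fa\subseteq\fb$, with equality in degrees at least two. The
generator $(v,\Omega)$ acts on $\fa$ as $\pi_{v,\Omega}$. By
Corollary~\ref{cor:centralizer}, the adjoint action of $\fb$ on $\fn$ is
faithful. Theorem~\ref{thm:Lie} and Proposition~\ref{prop:intrinsic}
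therefore identify $\fb$ with the ideal
\begin{equation}\label{eq:b}
 \{Y\in\Der_1(\fn):[Y,\Der_1(\fn)]\subseteq\ad\fn_2\}\oplus\ad\fn_{\geq2}
\end{equation}
of $\Der_+(\fn)$. It depends only on the graded Lie algebra $\fn$.

Let $\alpha:N_1\to N_2$ be an isomorphism, and factor $\widehat\alpha$ as
in~\eqref{eq:factor}. Conjugation by $\exp D$ preserves $\widehat\fb_1$,
since~\eqref{eq:b} is an ideal. Conjugation by $\alpha_0$ carries $\fb_1$
onto $\fb_2$. So $\alpha$ extends to an isomorphism
$\exp\widehat\fb_1\to\exp\widehat\fb_2$. This isomorphism carries the
normalizer of $N_1$ onto that of $N_2$. By
Proposition~\ref{prop:normalizer}, these normalizers are $A_{\tG_1}$ and
$A_{\tG_2}$. The extension is unique because $N_i$ is normal in
$A_{\tG_i}$ and has trivial centralizer.
\end{proof}

\section{The homological image}\label{sec:image}

We first recall the answer for right-angled Artin groups themselves. For
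the Lie algebra statement see also~\cite{DaniMainkar,DereMainkar}.

\begin{lemma}\label{lem:linear}
The derivations of $\fb$ of degree zero form $\cR\otimes\Q$. The group
$\Aut(\gr\tA)$ equals $\cR^\times\Aut(\tG)$, contains $\cR^\times$ as a
normal subgroup, and is the image of $\Aut(\tA)$.
\end{lemma}

\begin{proof}
A multihomogeneous derivation of degree zero is diagonal or is a multiple
of a matrix unit $y\mapsto x$. Such a unit is a derivation exactly when
$\lk(y)\subseteq\st(x)$. This relation is transitive, so $\cR$ is a ring.
The algebraic group of graded automorphisms of $\fb\otimes\mathbb C$
therefore has identity component $(\cR\otimes\mathbb C)^\times$. This
contains the diagonal torus. By conjugacy of maximal tori, every component
contains a monomial matrix, and hence an automorphism of $\tG$. Taking
integral points gives the description of $\Aut(\gr\tA)$. The ring $\cR$ is
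block triangular with full diagonal blocks. So $\cR^\times$ is generated
by its sign changes and elementary matrices. These lift to inversions and
transvections of $\tA$~\cite{Servatius}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Assume first that $\Gamma$ has no universal vertex. By~\eqref{eq:b}, each
graded automorphism or degree-zero derivation of $\gr N$ extends to $\fb$.
The extension is unique by Corollary~\ref{cor:centralizer}. For
$x\in\Q^{\tV}$ and distinct nonadjacent $u,w\in\tV$, the coefficient of
the trace $u^2w$ in $[x,[u,w]]$ is $x_u$. Hence
\[
 \Z^{\tV}=\{x\in\Q^{\tV}:[x,\gr_2N]\subseteq\gr_3N\},
\]
and the extensions preserve this lattice. By Lemma~\ref{lem:linear},
restriction to $L$ gives bijections
\[
 \{X\in\cR:XL\subseteq L\}\to\cO_N,\qquad
 \{g\in\cR^\times\Aut(\tG):gL=L\}\to\Aut(\gr N).
\]
Each such $g$ lifts to $\Aut(\tA)$. The lift preserves $N$, because $N$ is
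the preimage of $L$ in $\tA$. Thus $\Lambda_N=\Aut(\gr N)$. The first
bijection shows that $\cO_N$ is a ring whose units form the stabilizer of
$L$ in $\cR^\times$. Hence $\cO_N^\times$ is normal in $\Lambda_N$. The
quotient embeds in $\cR^\times\Aut(\tG)/\cR^\times$, which is a quotient
of $\Aut(\tG)$.

In general Lemma~\ref{lem:center} gives $N\cong N_0\times\Z^r$, and
deleting universal vertices does not change $\tG$. The center of
$\gr N=\gr N_0\oplus\Z^r$ is $\Z^r$. So $\Aut(\gr N)$ consists of the
block triangular matrices with diagonal blocks in $\Aut(\gr N_0)$ and
$\GL_r(\Z)$ and an arbitrary block in $\Hom(L_0,\Z^r)$. All of these lift
to $N$. The set $\cO_N$ has the same form, with diagonal blocks in
$\cO_{N_0}$ and $M_r(\Z)$. It is therefore a ring, and
$\Lambda_N/\cO_N^\times\cong\Lambda_{N_0}/\cO_{N_0}^\times$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fg}]
By the last paragraph, we may assume that $\Gamma$ has no universal
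vertex. Day~\cite[Theorem~B]{Day} gives an explicit finite generating set
for $\IAut(A)$. Let $B$ be a matrix whose $r$ columns form a basis of
$L\leq\Z^{\tV}$. By Theorem~\ref{thm:C} and Lemma~\ref{lem:linear},
$\Lambda_N$ is the group of pairs $(g,h)\in\GL(\Z^{\tV})\times\GL_r(\Z)$
such that $gB=Bh$ and $\bigwedge^2g$ preserves the span of the edges of
$\tG$. This is the group of integral points of an explicitly given
algebraic $\Q$-group. Such a group is finitely generated, and
\cite[Algorithm~B]{GS} computes generators. Lift them as in
Lemma~\ref{lem:linear} and add Day's generators.
\end{proof}

\section{Artin kernels and examples}\label{sec:examples}

\subsection{Artin kernels and Bestvina--Brady groups}

\begin{proof}[Proof of Corollary~\ref{cor:kernels}]
Part (i) is contained in Lemma~\ref{lem:commutator}. In (ii), every
separator is nonempty by (i). If $|S|\geq2$, then $S^\circ=S$. If
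$S=\{v\}$, then $S^\circ=\varnothing$, and~\eqref{eq:R2} says that $v$ is
universal. Now apply Theorem~\ref{thm:A}.

For (iii), let $N=H_\Gamma$. By~\cite[Theorem~4.1]{Lei}, the transpose of
an element of $\cO_\Gamma$ is the restriction to $L$ of a rational matrix
$B$ with the following property. For each vertex $a$, the row
$h(w)=B_{aw}$ is constant on $\lk(w)$ for every $w\notin\st(a)$, and takes
equal values at the ends of every edge of $\Gamma-\st(a)$. By
Theorem~\ref{thm:C} it suffices to show that $B|_L\in\cO_N$. Since $L$
generates $\fn$, it is enough to extend each map
$\ell\mapsto\bigl(\sum_w\ell_wh(w)\bigr)a$ to a derivation $\fn\to\fa$.

Let $w\notin\st(a)$. If $w$ has a neighbor outside $\st(a)$, then $h$ is
constant on $\st(w)$. Otherwise the matrix unit $w\mapsto a$ is a
derivation of $\fa$, and subtracting a multiple of it makes $h$ constant
on $\st(w)$. These adjustments do not affect one another. So we may assume
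that $h(u)=h(w)$ for every edge $uw$ not contained in $\st(a)$.

Let $w\in V$ act on $\fa[t]$ by $d_w=\ad_w+d/dt$. This defines an
$\fa$-module on which $\fn$ acts by the adjoint action. Put
$f_w=h(w)\,d_w(ta)$. For an edge $uw$,
\[
 d_uf_w-d_wf_u=(h(w)-h(u))\,d_ud_w(ta)=0,
\]
because $d_ud_w(ta)=0$ when $u,w\in\st(a)$. So $(f_w)$ is a cocycle.
Restricting it to $\fn$ and setting $t=0$ gives the required derivation.
\end{proof}

\begin{example}\label{ex:nine}
Take a triangle $c_1,c_2,c_3$. For $i=1,2,3$, add a vertex $x_i$ adjacent
to the whole triangle and a vertex $y_i$ adjacent to $x_i$ and $c_i$. The
graph is biconnected. No two distinct vertices satisfy both
$\lk(u)\subseteq\st(v)$ and $\lk(v)\subseteq\st(u)$. So $\Aut(A)$ has
virtually nilpotent image on homology.

Put $\xi_i=x_ic_i^{-1}$ and $\eta_i=y_ic_i^{-1}$, and let $\Z^2$ be the
Bestvina--Brady group of the triangle. Splitting along separating cliques
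gives
\[
 H_\Gamma=\langle\Z^2,\xi_i,\eta_i\mid
 [\Z^2,\xi_i]=[\xi_i,\eta_i]=1,\ i=1,2,3\rangle .
\]
Thus $\GL_2(\Z)$ acts on $H_\Gamma$, faithfully on homology. The
automorphisms that extend to $A$ therefore have infinite index. The hull
has twelve vertices, because each $c_i$ has the two clusters $\{y_j\}$,
$j\neq i$, and every other vertex has one. By Theorem~\ref{thm:B}, all
automorphisms extend to $\tA$.
\end{example}

\subsection{Universality}

For Bestvina--Brady groups, the semisimple quotient of
$\cO_\Gamma\otimes\Q$ is a product of matrix algebras over
$\Q$~\cite{Lei}. In higher corank no such restriction remains. We use the
classical encoding of a ring by a configuration of
subspaces~\cite{Brenner}.

\begin{proposition}\label{prop:orders}
Let $\cO$ be a unital ring with additive group $\Z^r$, where $r\geq2$.
There is an IA-rigid subgroup $N$ of a direct product of free groups with
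$\cO_N\cong\cO$.
\end{proposition}

\begin{proof}
Put $Q=\cO\oplus\cO$. Let $Q_1,\dots,Q_m$ be the following subgroups:
three copies of $Q$, the two summands, and the graphs $\{(x,xb):x\in\cO\}$
for $b$ in a finite spanning set that contains $1$. Let $F_i$ be a free
group with abelianization $Q_i$. Put $A=\prod_iF_i$, and let $N$ be the
kernel of the sum map $A\to Q$.

Given $g,h\in F_i$, multiply them into $N$ by elements of two different
other factors that map onto $Q$. The resulting commutator is $[g,h]$. So
(R1) holds. A separator $S$ contains the bases of all factors but one. For
each $s\in S$ it therefore contains the basis of another factor that maps
onto $Q$. So $S^\circ=S$, and (R2) holds.

Every vertex has one cluster, so $\tG=\Gamma$ and $\cR=\prod_i\End(Q_i)$.
By Theorem~\ref{thm:C}, $\cO_N$ is isomorphic to the ring of endomorphisms
of $Q$ that preserve every $Q_i$. These are the maps $Y\oplus Y$ with $Y$
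commuting with all right multiplications. Such a $Y$ is left
multiplication by an element of $\cO$.
\end{proof}

For $\cO=\Z[\sqrt2]$, the group $\Lambda_N$ is virtually infinite cyclic
and has no nontrivial unipotent element. For an order in an indefinite
quaternion division algebra over $\Q$, it is virtually the fundamental
group of a closed hyperbolic surface.

\begin{thebibliography}{99}

\bibitem{AMS} Y.~Antol\'in, A.~Minasyan and A.~Sisto,
\emph{Commensurating endomorphisms of acylindrically hyperbolic groups and
applications}, Groups Geom. Dyn. \textbf{10} (2016); arXiv:1310.8605.

\bibitem{BB} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness
properties of groups}, Invent. Math. \textbf{129} (1997).

\bibitem{Brenner} S.~Brenner, \emph{Endomorphism algebras of vector spaces
with distinguished sets of subspaces}, J. Algebra \textbf{6} (1967).

\bibitem{CR} Y.-C.~Chang and L.~Ruffoni, \emph{Matroids and isomorphism
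problems for Bestvina--Brady groups}, arXiv:2609.16345.

\bibitem{CRSV} R.~Charney, K.~Ruane, N.~Stambaugh and A.~Vijayan,
\emph{The automorphism group of a graph product with no SIL}, Illinois J.
Math. \textbf{54} (2010).

\bibitem{DaniMainkar} S.~G.~Dani and M.~G.~Mainkar, \emph{Anosov
automorphisms on compact nilmanifolds associated with graphs}, Trans.
Amer. Math. Soc. \textbf{357} (2005).

\bibitem{Day} M.~B.~Day, \emph{Symplectic structures on right-angled Artin
groups: between the mapping class group and the symplectic group}, Geom.
Topol. \textbf{13} (2009).

\bibitem{DW} M.~B.~Day and R.~D.~Wade, \emph{Subspace arrangements, BNS
invariants, and pure symmetric outer automorphisms of right-angled Artin
groups}, Groups Geom. Dyn. \textbf{12} (2018); arXiv:1508.00622.

\bibitem{DereMainkar} J.~Der\'e and M.~Mainkar, \emph{Anosov
diffeomorphisms on infra-nilmanifolds associated to graphs}, Math. Nachr.
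\textbf{296} (2023).

\bibitem{DK} G.~Duchamp and D.~Krob, \emph{The lower central series of the
free partially commutative group}, Semigroup Forum \textbf{45} (1992).

\bibitem{Ferov} M.~Ferov, \emph{On conjugacy separability of graph
products of groups}, J. Algebra \textbf{447} (2016).

\bibitem{Fioravanti} E.~Fioravanti, \emph{Generators for automorphisms of
special groups}, arXiv:2601.22789.

\bibitem{Green} E.~R.~Green, \emph{Graph products of groups}, Ph.D.
thesis, University of Leeds, 1990.

\bibitem{Grossman} E.~K.~Grossman, \emph{On the residual finiteness of
certain mapping class groups}, J. London Math. Soc. (2) \textbf{9} (1974).

\bibitem{GS} F.~Grunewald and D.~Segal, \emph{Some general algorithms. I:
Arithmetic groups}, Ann. of Math. (2) \textbf{112} (1980).

\bibitem{Laurence} M.~R.~Laurence, \emph{A generating set for the
automorphism group of a graph group}, J. London Math. Soc. (2) \textbf{52}
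(1995).

\bibitem{Lei} J.~Lei, \emph{Automorphisms of Bestvina--Brady groups: IA
rigidity, arithmetic commensurability, and finiteness}, arXiv:2607.23380.

\bibitem{Osin} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans.
Amer. Math. Soc. \textbf{368} (2016).

\bibitem{PS} S.~Papadima and A.~I.~Suciu, \emph{Toric complexes and Artin
kernels}, Adv. Math. \textbf{220} (2009).

\bibitem{Servatius} H.~Servatius, \emph{Automorphisms of graph groups},
J. Algebra \textbf{126} (1989).

\bibitem{Toinet} E.~Toinet, \emph{Conjugacy $p$-separability of
right-angled Artin groups and applications}, Groups Geom. Dyn. \textbf{7}
(2013).

\end{thebibliography}

\end{document}
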